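\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The method of moments fails on Wiener chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We prove that, for every sufficiently large $q$, there exist two multiple Wiener-It\^o integrals of order $q$ having the same moments of all orders and different laws. Inside a fixed Wiener chaos, the convergence of all moments therefore does not imply convergence in distribution. In particular, the fourth moment theorem and the associated Malliavin-Stein bounds have no counterpart for general targets, even if infinitely many moments are allowed. The proof combines signed mixtures of second chaos laws, Fredholm determinants, and a division theorem for entire functions.}

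\section{Introduction and overview}

\subsection{Motivations}

Let $X$ be an isonormal Gaussian process over an infinite-dimensional separable Hilbert space, and let $\HH_q$ be its $q$th Wiener chaos. The oldest tool for proving limit theorems in $\HH_q$ is the following.

\begin{thm}[Method of moments]\label{MM}
If $E(F_n^m)\to E(F^m)$ for every integer $m\geq1$, and if the law of $F$ is determined by its moments, then $F_n$ converges to $F$ in distribution.
\end{thm}

On a fixed chaos, convergence in distribution always implies the convergence of all moments, by hypercontractivity. In the opposite direction, very few moments are often enough. Nualart and Peccati \cite{NuP} showed that the second and the fourth suffice when the target is Gaussian. Nourdin and Peccati proved a similar result for Gamma targets \cite{NPgamma}, and made both statements quantitative by combining Stein's method with Malliavin calculus \cite{NPstein}. Further moment criteria can be found in \cite{AMMP,NPoly}. The possible limits are now known as well: they are Gaussian polynomials in countably many variables (Herry, Malicet and Poly \cite{HMP}; see Assaad \cite{A1} for their description at a prescribed order).

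These results lead to a basic question: \textsl{is convergence in distribution on a fixed chaos always decided by moments?} Theorem \ref{MM} settles the case $q\leq2$, where exponential moments exist. It does not settle higher orders, since Berg \cite{Berg} and Slud \cite{Slud} showed that many Gaussian polynomials, among them all those of odd degree $\geq3$ in finitely many variables, are moment-indeterminate. Their results do not give a negative answer either, because the competing laws are arbitrary probability measures, whereas chaotic laws form a very rigid class. For instance, the moment criterion for asymptotic independence of Nourdin and Rosi\'nski \cite{NR} turned out to hold without any determinacy assumption \cite{NNP}. Also, a polynomial in finitely many variables can be recovered, up to an orthogonal transformation, from the \textsl{mixed} moments of its values at correlated Gaussian vectors \cite{A2}. To the best of our knowledge, the question was open.

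\subsection{Main result}

We show that the answer is negative.

\begin{thm}\label{main}
There is an integer $q_0$ such that, for every $q\geq q_0$, one can find $G_0,G_1\in\HH_q$ with different laws and such that
$$E(G_0^m)=E(G_1^m)\quad\text{for every integer } m\geq1.$$
Moreover, every convex combination of these two laws is the law of an element of $\HH_q$.
\end{thm}

\begin{cor}
Let $q\geq q_0$.
\begin{enumerate}
\item[(i)] There is a target $G_0\in\HH_q$ such that no condition on the moments or the cumulants of a sequence $(F_n)\subset\HH_q$ characterizes its convergence in distribution to $G_0$.
\item[(ii)] There is a sequence of homogeneous multilinear polynomials of degree $q$, each in finitely many independent standard Gaussian variables, all of whose moments converge and which does not converge in distribution.
\end{enumerate}
\end{cor}
\pf For (i), compare the constant sequences $G_0$ and $G_1$. For (ii), approximate $G_0$ and $G_1$ alternately by multiple integrals of step kernels vanishing on the diagonals, and use hypercontractivity. \fin

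\begin{rem}{\rm
The value of $q_0$ given by the proof is very large, and we do not estimate it. The variables $G_0$ and $G_1$ are built from infinitely many Gaussian coordinates. We make no claim about small orders, or about polynomials in a fixed finite number of variables.}
\end{rem}

\subsection{The basic approach}

We start from an example going back to Stieltjes: the function ${\rm Im}\exp(-e^{i\pi/\ell}y)$ on $(0,\infty)$ is orthogonal to $y^m$ whenever $\ell$ divides $m+1$. We want to produce such an oscillating tail from Gaussian polynomials. Let $\ee$ be a standard exponential variable and let $\eps>0$. The symmetry $x\mapsto1/\eps-x$ of the parabola $x-\eps x^2$ gives
\begin{equation}\label{fold}
Ef(\ee-\eps\ee^2)-e^{-1/\eps}Ef(-\ee-\eps\ee^2)=\int_0^{1/\eps}e^{-x}f(x-\eps x^2)\,dx .
\end{equation}
The two heavy tails cancel exactly, and what remains is a measure on $[0,1/(4\eps)]$. Averaging (\ref{fold}) against a density in $\eps$ which oscillates like $e^{-a^2/\eps}$, with $a$ complex, produces a tail of Stieltjes' type.

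The main step (Proposition \ref{thick}) is to obtain such densities as signed mixtures of second chaos laws, over a finite-dimensional set of parameters and with polynomial weights. The parameters are then replaced by harmonic polynomials, so that everything lies in a single chaos. Finally, the signed weight is turned into the difference of two probability laws.

\subsection{Plan}

Section \ref{S2} introduces our mixing measures and states two transfer results. Section \ref{S3} develops a calculus of signed mixtures in the second chaos. Section \ref{S4} contains the main step. Theorem \ref{main} is proved in Section \ref{S5}, and the transfer results in Section \ref{S6}.

\section{Wiener chaos and regular mixtures}\label{S2}

\subsection{Conventions}

See \cite{Janson} for the standard facts recalled here. All Gaussian vectors are standard and are built from $X$. Each new one is independent of those already introduced. A homogeneous harmonic polynomial of degree $d$ in a Gaussian vector belongs to $\HH_d$. The product of elements of $\HH_p$ and $\HH_q$ built from independent Gaussian families belongs to $\HH_{p+q}$.

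The symbols $\ee,\ee_j,\ee_j'$ denote exponential variables $|x|^2/2$, with $x$ Gaussian in $\R^2$. Thus $\ee-1\in\HH_2$ and, for smooth $f$ with $f,f'$ of polynomial growth,
\begin{equation}\label{edge}
f(0)=E[f(\ee)-f'(\ee)].
\end{equation}
If $Z$ is a complex Gaussian sequence and $A$ is self-adjoint and of trace class, then $\langle AZ,Z\rangle\in\HH_0\oplus\HH_2$ and
\begin{equation}\label{fredholm}
Ee^{t\langle AZ,Z\rangle}=\det(I-tA)^{-1},\qquad |{\rm Re}\,t|\,\|A\|<1 .
\end{equation}

Measures are complex and finite, and $\widehat\eta(t)=\int e^{ty}\eta(dy)$. If $\eta\neq0$ is carried by $(0,\infty)$ and has moments of all orders, then its Mellin transform $\int y^s\eta(dy)$ is analytic and not identically zero on ${\rm Re}\,s>0$. Hence a multiplicative convolution of such measures is nonzero.

We write $\PP_N$ for the set of polynomials vanishing to order at least $N$ at $0$ and at $1$. They are regarded as densities on $[0,1]$. For every $N\geq1$ and $e\in\{0,1\}$, there are $g,\tilde g\in\PP_N$ such that, for all smooth $f$,
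\begin{equation}\label{spline}
f(e)=\int_0^1\big(g(u)f^{(N+1)}(u)+\tilde g(u)f(u)\big)\,du .
\end{equation}
Indeed, choose $g$ whose derivatives of order $\leq2N$ vanish at both endpoints, except for $g^{(N)}(e)=\pm1$, and integrate by parts; then $\tilde g=\pm g^{(N+1)}$. We may also require $g$ and $\tilde g$ to be divisible by any given power of $1+u$ and, if $e=1$, of $u$.

\subsection{Regular families and two transfer results}

An \textsl{angular variable} is a matrix $xx^T/|x|^2$, where $x$ is a finite-dimensional Gaussian vector. The letter $U$ stands for a finite list of independent angular variables. Among the polynomial functions of $U$ one finds uniform variables on $[0,1]$, on the unit circle, and on the set of rank-one orthogonal projections of $\C^2$.

A finite family $(\eta_i)$ of measures on $\R^n$ is \textsl{$N$-regular} if there is one real polynomial map $b(U)$ such that each distributional derivative $\partial^\alpha\eta_i$ with $\max_j\alpha_j\leq N$ has the form
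$$f\longmapsto E[p_{i,\alpha}(U)f(b(U))],\qquad p_{i,\alpha}\text{ a complex polynomial}.$$
\textsl{Regular} means $2$-regular. Finite subsets of $\PP_N$ are $N$-regular. The property is preserved by linear combinations within a family, by multiplication by polynomials, and by tensor products.

The first transfer result replaces a regular mixing measure by harmonic polynomials.

\begin{prop}\label{harm}
Let $(\eta_i)$ be a regular family on $\R^n$. There exist a Gaussian vector $x$, real homogeneous harmonic polynomials $h_1,\dots,h_n$ of a common degree $d\geq2$, even complex polynomials $A_i$, and a random variable $R>0$ with moments of all orders, such that
$$E[A_i(x)f(h(x))]=E\int f(Rc)\,\eta_i(dc)$$
for every $i$ and every bounded Borel function $f$.
\end{prop}

The second one removes the signed weight.

\begin{prop}\label{weight}
Let $F=\sum_ih_i(x)H_i$ be a finite sum, where $x$ is a Gaussian vector, the $h_i$ are real homogeneous harmonic polynomials of degree $d\geq2$, and the $H_i\in\HH_n$ $(n\geq2)$ are built from Gaussian variables independent of $x$. Suppose that an even complex polynomial $A$ satisfies
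$$E[A(x)F^{2m}]=0\ \text{ for all integers } m\geq0,\qquad E[A(x)|F|^s]\neq0\ \text{ for some } s>0 .$$
Then the conclusion of Theorem \ref{main} holds.
\end{prop}

\section{Signed mixtures in the second chaos}\label{S3}

\subsection{Three types of families}

Consider a finite family $(\phi_i)$ of functions of $t\in i\R$ which can be written as
\begin{equation}\label{family}
\phi_i(t)=\sum_{k=0}^Kt^k\int E\big[e^{tY(c)}\big]\,\eta_{ik}(dc),
\end{equation}
with the same $Y$ for all $i$. We say that the family has \textsl{degree} $K$, and that it is
\begin{enumerate}
\item[--] \textsl{affine} if $Y(c)=H_0+\sum_{j=1}^nc_jH_j$, with $n\geq0$ and $H_j\in\HH_0\oplus\HH_2$, and $(\eta_{ik})$ is $4$-regular;
\item[--] \textsl{linear} if $Y(c)=\sum_jc_jH_j$, with $H_j\in\HH_2$, and $(\eta_{ik})$ is regular;
\item[--] \textsl{bilinear} if $c=(c',c'')$ and $Y(c)=\sum_{j,l}c'_jc''_lH_{jl}$, with $H_{jl}\in\HH_2$, and the $\eta_{ik}$ are linear combinations of products $\eta'\otimes\eta''$ taken from two regular families.
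\end{enumerate}
A family of degree $0$ consists of transforms of signed mixtures of the laws of $Y(c)$.

Each type is preserved by taking linear combinations with polynomial coefficients, the degree increasing accordingly. If $(\phi_i)$ and $(\psi_j)$ have the same type, then so does the \textsl{product family} $(\phi_i\psi_j)$, and the degrees add: one simply adds independent versions of the two variables $Y$. In particular,
\begin{equation}\label{join}
\begin{array}{c}
\text{if each of }\{1,\phi_1\},\dots,\{1,\phi_n\}\text{ is bilinear of degree }K,\\
\text{then }\{1,\phi_1,\dots,\phi_n\}\text{ is bilinear of degree }nK.
\end{array}
\end{equation}
This is what will allow us to add unrelated functions.

\begin{lemme}\label{switch}
\begin{enumerate}
\item[(i)] If $\{\phi^{(j)}\}_{0\leq j\leq6}$ is affine of degree $K$, then $\{\phi^{(j)}\}_{0\leq j\leq3}$ is linear of degree $K+4$.
\item[(ii)] If $\{\phi^{(j)}\}_{0\leq j\leq3}$ is linear of degree $K$ and $\phi(0)\neq0$, then $\{1,\phi\}$ is bilinear of degree $K+3$.
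\item[(iii)] If $\{\phi_i,t^3\phi_i'''\}_i$ is linear of degree $0$, then $\{\phi_i\}_i$ is bilinear of degree $0$.
\end{enumerate}
\end{lemme}
\pf (i) Put $s=1+u$. Apply (\ref{spline}), with $N=2$ and $e=0$, to $f(u)=\phi^{(j)}(st)$, taking $g,\tilde g$ divisible by $s^{2n+2}$. This gives a representation (\ref{family}) of degree $K+3$ with $Y=sH_0+\sum_jsc_jH_j$. The new coefficients $(s,c')=(s,sc)$ are distributed according to sums of measures $[g,\eta]$, where $[g,\eta]$ denotes the image of $g(u)du\,\eta(dc)$. These measures form a regular family, because
$$\partial_{c'_j}[g,\eta]=[g/s,\partial_j\eta],\qquad \partial_s[g,\eta]=[g',\eta]-\Big[g/s,\sum_j\partial_j(c_j\eta)\Big].$$
Next, replace each $H_j$ by $H_j-E(H_j)\,\ee\in\HH_2$. This divides $Ee^{tY}$ by $1+tE(Y)$. We compensate by multiplying the weights by this factor, which is a polynomial in $t$ and in the coefficients.

(ii) Apply (\ref{spline}) with $N=2$ to $f(u)=\phi(ut)$, once with $e=0$ and once with $e=1$. This represents both $\phi(0)$ and $\phi(t)$ by means of $uY(c)$.

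(iii) Do the same with $e=1$ and $g$ divisible by $u^5$. \fin

\subsection{Polynomial factors and deterministic variables}

We need two identities. By Euler's beta integral, for $2\leq j\leq n-3$,
$$(1-t^2)^{-j}=C_{j,n}\int_0^1u^{2j-1}(1-u^2)^{n-j-1}(1-u^2t^2)^{-n}\,du .$$
Since $(1-t^2)^{-n}$ is the transform of $\sum_{l\leq n}(\ee_l-\ee_l')\in\HH_2$, it follows that
\begin{equation}\label{even}
\{t^{2i}(1-t^2)^{-M}:\ 0\leq i\leq M-2\}\quad\text{is linear of degree }0 .
\end{equation}
Also, $Ee^{t(1-\ee)}=e^t/(1+t)$. For $g\in\PP_4$ we have $(g/u)'\in\PP_2$, and an integration by parts gives
\begin{equation}\label{seed}
t^2\,\widehat g(t)=\int_0^1(g/u)'\,(1-u^2t^2)\,Ee^{tu(1-\ee)}\,du .
\end{equation}

\begin{lemme}\label{remove}
If $2M\geq K+12$, then $\{t^{j+2}(1-t^2)^{-M}:0\leq j\leq K\}$ is bilinear of degree $0$.
\end{lemme}
\pf By (\ref{spline}), $1=t^6\widehat g+\widehat{\tilde g}$ with $g,\tilde g\in\PP_5$. Since $t\widehat g=-\widehat{g'}$, each $t^j$ with $j\leq K$ is a sum of terms $t^{2i}\widehat{g_1}$, with $g_1\in\PP_4$ and $2i\leq K+6$. By (\ref{seed}), $t^{j+2}$ is then a combination of members of a linear family of degree $0$, whose coefficients are even polynomials of degree $\leq K+8\leq2(M-2)$. Taking the product with (\ref{even}) shows that our family is linear of degree $0$. Apply this fact with $(K+6,M+3)$ in place of $(K,M)$, and use Lemma \ref{switch}(iii). \fin

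Elements of $\HH_2$ are centered, so a signed mixture of their laws annihilates linear functions. The next lemma moves this constraint onto an auxiliary coordinate. Let $\PP^0_{20}$ be the set of elements of $\PP_{20}$ which are orthogonal to $1$, $u$ and $u^2$.

\begin{lemme}\label{pair}
Given finitely many $\chi_a\in\PP^0_{20}$ and $g_b\in\PP_{20}$, there exist $H_j,H_j'\in\HH_2$ and a regular family $(\eta_{ab})$ such that
$$\chi_a\otimes g_b=\int{\rm Law}\Big(\sum_jc_jH_j,\ \sum_jc_jH_j'\Big)\,\eta_{ab}(dc).$$
\end{lemme}
\pf Let $Q=[(1-s^2)(1-t^2)(1-(s+t)^2)]^4$, which has degree $16$ in each variable. We have $\widehat{\chi_a}(s)=s^3\widehat{\chi}(s)$ for some $\chi\in\PP_{23}$. Hence $Q\,\widehat{\chi_a}(s)\widehat{g_b}(t)$ is a sum of terms $s^3\widehat\chi(s)\widehat g(t)$, now with $\chi\in\PP_7$ and $g\in\PP_4$. Put $A_i(t)=\int_0^1u^ig(u)Ee^{tu(1-\ee)}du$, so that $\widehat g=A_0+tA_1$. Then
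$$s^3\widehat\chi(s)\,\widehat g(t)=-s^2\widehat{\chi'}(s)\,A_0(t)+st\cdot s^2\widehat\chi(s)\,A_1(t).$$
Apply (\ref{seed}) to $\chi$ and $\chi'$, and write $2st=(s+t)^2-s^2-t^2$. The right-hand side becomes a combination of transforms of regular mixtures of the vectors $(u_1(1-\ee_1),u_2(1-\ee_2))$. Its coefficients are polynomials of degree $\leq2$ in each of $s^2$, $t^2$ and $(s+t)^2$. After division by $Q$, these coefficients are supplied by (\ref{even}) with $M=4$: add three independent variables in the directions $(1,0)$, $(0,1)$ and $(1,1)$. \fin

\section{Inverse Gaussian densities with complex parameters}\label{S4}

From now on, $w=\sqrt{1-t}$, with ${\rm Re}\,w>0$. For real $c>0$, the function $e^{-cw}$ is proportional to the transform of an inverse Gaussian law. The following result allows superpositions of complex values of $c$.

\begin{prop}\label{thick}
There is a constant $c_0\geq10$ with the following property. If $h_1,\dots,h_n$ are entire functions of exponential type $<1$, then the family $\{t^2e^{-c_0w}h_i(w)\}_{i\leq n}$ is bilinear of degree $0$.
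\end{prop}

\subsection{A spectrum}

Put
$$\zeta=e^{-\pi w}\,\frac{1-w}{1+w},\qquad \tau=\frac{1-\zeta}{1+\zeta},\qquad \vartheta(\xi)=\pi\xi+2\arctan\xi .$$
Then $|\zeta|<1$ for ${\rm Re}\,w>0$, $\zeta(-w)=1/\zeta(w)$, and $\zeta(i\xi)=e^{-i\vartheta(\xi)}$. For $n\geq0$, define $\xi_n$ by $\vartheta(\xi_n)=n\pi$, and let $s_n=1+\xi_n^2$. Note that $n-1\leq\xi_n\leq n$ and $\xi_{n+1}-\xi_n\geq1/2$.

As functions of $w$, both $\tau$ and $1/\tau$ are odd and meromorphic, map the right half-plane into itself, and tend to $1$ at $+\infty$. Their Herglotz representations are therefore
\begin{equation}\label{herglotz}
\frac\tau w=\sum_{n\text{ odd}}\frac{\mu_n}{s_n-t},\qquad \frac1{\tau w}=\sum_{n\text{ even}}\frac{\mu_n}{s_n-t},
\end{equation}
where $\mu_0=2/\vartheta'(0)$ and $\mu_n=4/\vartheta'(\xi_n)$ for $n\geq1$. The $\mu_n$ are bounded above and away from $0$. By Hadamard's factorization theorem,
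\begin{equation}\label{S}
S(t):=\prod_{n\geq0}\Big(1-\frac t{s_n}\Big)=\frac{w(1+w)^2}{4e^\pi}\,e^{\pi w}(1-\zeta^2).
\end{equation}
Indeed, the right-hand side is even in $w$, hence entire of order $1/2$ in $t$, and it has the same zeros and the same value at $t=0$. (It is essentially the Kac-Siegert determinant of the Ornstein-Uhlenbeck process.)

Let $\Sigma=\{\pm s_n:n\geq0\}$ and $D(t)=S(t)S(-t)$. A \textsl{Cauchy sum} is a function
$$r(t)=a_\infty+\sum_{s\in\Sigma}\frac{a_s}{s-t}$$
with bounded complex coefficients. We write $\EE_\sigma$ for the space of entire functions which are $O(e^{\sigma\sqrt{|t|}})$.

\begin{lemme}\label{cauchy}
\begin{enumerate}
\item[(i)] If $r$ is a Cauchy sum, then $r'=rr_0+r_1$ for some Cauchy sums $r_0,r_1$.
\item[(ii)] If $b\in\EE_1$, then $b/D$ is a Cauchy sum.
\end{enumerate}
\end{lemme}
\pf (i) Take $r_0=\sum_s(s-t)^{-1}$ and expand $rr_0$ in partial fractions. The coefficients of the simple poles are bounded, because $\sup_s\sum_{s'\neq s}|s-s'|^{-1}<\infty$.

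(ii) By (\ref{S}), $|S(1+\xi^2)|=\xi(1+\xi^2)|\sin\vartheta(\xi)|/(2e^\pi)$ for $\xi\geq0$. Thus $|S'(s_n)|$ is bounded below, and so is $|S(R_n)|$ for some sequence $R_n\to+\infty$. Formula (\ref{S}) also gives $|S(-t)|\geq ce^{2\sqrt{|t|}}$ for ${\rm Re}\,t\geq0$. Since $|S(t)|\geq|S(|t|)|$, we get $|D(t)|\geq ce^{2\sqrt{|t|}}$ on the circles $|t|=R_n$, and $|D'(s)|\geq ce^{2\sqrt{|s|}}$ on $\Sigma$. The residue theorem concludes the proof. \fin

\subsection{Perturbations of rank two}

We treat two cases together. In the case $+$, the index $n$ runs over the odd integers; in the case $-$, over the even integers. On the corresponding complex space $\ell^2$, let $\Lambda={\rm diag}(1/s_n)$ and $S_\pm(t)=\det(I-t\Lambda)$, so that $S_+S_-=S$. Given real phases $\varphi_n$, set
$$v_n=\sqrt{\mu_n}/s_n,\qquad v_n'=e^{i\varphi_n}\xi_nv_n,\qquad V=(v,v'):\C^2\to\ell^2,$$
and let $\Gamma(t)=tV^*(I-t\Lambda)^{-1}V$. Since $\tau=1$ at $t=0$, (\ref{herglotz}) gives
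\begin{equation}\label{Gamma}
1+\Gamma_{11}=\frac{\tau^{\pm1}}w,\quad 1-\Gamma_{22}=w\tau^{\pm1},\quad
\frac{\Gamma_{12}+\Gamma_{21}}2=\sum_n\mu_n\xi_n\cos\varphi_n\Big(\frac1{s_n-t}-\frac1{s_n}\Big).
\end{equation}
The point is that the phases change the off-diagonal entries only.

\begin{lemme}\label{diamond}
If $r$ is a Cauchy sum with real coefficients, then $\{D^{-41},D^{-41}r\}$ is affine of degree $2$.
\end{lemme}
\pf For a Hermitian $2\times2$ matrix $T$, put $A_T=\Lambda-vv^*+VTV^*$, and consider the matrix
$$\Phi(t)=\int_{0<T<I}\big(T-(\det T)I\big)\,\det(T)^{18}\det(I-T)^{18}\,\det(I-tA_T)^{-41}\,dT .$$
Its entries form an affine family of degree $0$. To see this, use (\ref{fredholm}) with $41$ independent copies of $Z$. The weight vanishes to order $18$ on the boundary of the domain, so its derivatives of total order $\leq16$ are polynomial densities on the domain. Finally, Lebesgue measure on the domain is proportional to the law of $u\Pi+u'(I-\Pi)$ weighted by $(u-u')^2$, where $u,u'$ are uniform on $[0,1]$ and $\Pi$ is a uniform rank-one projection.

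We evaluate $\Phi$ as a classical matrix beta integral. Let $t$ be real and small, and put $M=I-tV^*(I-tA_0)^{-1}V>0$. Substitute $T=(I+Q)^{-1}Q$ with $Q>0$. Then
$$dT=\frac{dQ}{\det(I+Q)^4},\qquad T-(\det T)I=\frac Q{\det(I+Q)},\qquad \frac{\det(I-tA_T)}{\det(I-tA_0)}=\frac{\det(I+QM)}{\det(I+Q)} .$$
All the powers of $\det(I+Q)$ cancel. Replacing $Q$ by $M^{-1/2}QM^{-1/2}$ and using unitary invariance, we obtain, for some $C>0$,
$$\det(I-tA_0)^{41}\,\Phi(t)=\int_{Q>0}Q\det(Q)^{18}\det(I+QM)^{-41}dQ=C\,(\det M)^{-20}M^{-1}.$$
Now $A_I=\Lambda+v'v'^*$, and the usual finite rank formulas give
$$\det(I-tA_0)=S_\pm(1+\Gamma_{11}),\qquad \det M=\frac{1-\Gamma_{22}}{1+\Gamma_{11}},\qquad M^{-1}=I+tV^*(I-tA_I)^{-1}V .$$
The entries $22$, $12$ and $21$ of $M^{-1}$ are thus $1$, $\Gamma_{12}$ and $\Gamma_{21}$, divided by $1-\Gamma_{22}$. By (\ref{Gamma}) and analytic continuation to $i\R$, the family
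$$S_\pm^{-41}\tau^{\mp42}\,\big\{1,\ \Gamma_{12}+\Gamma_{21}\big\}$$
is affine of degree $0$.

In the product of the families $+$ and $-$, the powers of $\tau$ cancel. Multiply further by two such families in the variable $-t$. By (\ref{Gamma}), the phases can be chosen to reproduce a small multiple of all the residues of $r$, except those at $\pm s_0=\pm1$. These two poles are obtained by taking the product with $\{1,(1-t)^{-1},(1+t)^{-1}\}$, which is affine of degree $2$, with $Y=\ee-\ee'$. \fin

\begin{lemme}\label{block}
There are absolute constants $p$ and $K_0$ with the following property. Let $L=\prod_{s\in\Sigma}(1-t/s)^{-k_s}$, where the $k_s\geq p$ are bounded integers. Let $r$ be a Cauchy sum, $k\geq1$ an integer and $e\in\{0,1\}$, and put
$$\phi=w^{-e}(1-\zeta^2)^kLr .$$
Then $\{1,\phi\}$ is bilinear of degree $K_0$.
\end{lemme}
\pf We use the case $+$. For a real symmetric $2\times2$ matrix $J$, let
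$$\Delta(J,t)=\det\big(I-J\,{\rm diag}(\Gamma_{11},\Gamma_{22})\big).$$
By (\ref{Gamma}), this is a polynomial in $J$, $t$ and the Cauchy sum $\tau/w$. With $W=(v\oplus0,\,0\oplus v')$, we have
\begin{equation}\label{Delta}
S_+(t)^2\Delta(J,t)=\det\big(I-t(\Lambda\oplus\Lambda+WJW^*)\big).
\end{equation}
In particular, $\Delta\neq0$ for $t\in i\R$. For
$$J_\theta=\begin{pmatrix}-\sin^2(\theta/2)&\frac12\sin\theta\\ \frac12\sin\theta&\sin^2(\theta/2)\end{pmatrix}$$
one finds
$$\Delta(J_\theta,t)=\cos^2\frac\theta2+\tau^2\sin^2\frac\theta2=\frac{1+2\zeta\cos\theta+\zeta^2}{(1+\zeta)^2},
\qquad\text{so that}\qquad \int_0^{2\pi}\frac{\cos j\theta}{\Delta(J_\theta,t)}\frac{d\theta}{2\pi}=\frac{(-\zeta)^j}\tau$$
for $j\geq0$. As $\tau(1-\zeta^2)^k$ is a polynomial in $\zeta$, the function $(1-\zeta^2)^k$ is the integral of $1/\Delta(J_\theta,t)$ against a trigonometric polynomial. Apply (\ref{spline}), with $N=4$ and $e=0$, in each of the three coordinates of $J$. This gives
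$$(1-\zeta^2)^k=\sum_{\alpha\in\{0,5\}^3}\int\partial_J^\alpha\big(1/\Delta\big)(J,t)\,\eta_\alpha(dJ).$$
Each $\eta_\alpha$ is the convolution of the weighted circle $(J_\theta)$ with a product of elements of $\PP_4$, so $(\eta_\alpha)$ is $4$-regular.

The logarithmic derivative of $w^{-e}L$ is a Cauchy sum. By Lemma \ref{cauchy}(i), for $0\leq j\leq6$,
$$\phi^{(j)}(t)=w^{-e}L\sum_\alpha\int P_{j,\alpha}(t,J,r_1,\dots,r_m)\,\Delta(J,t)^{-22}\,\eta_\alpha(dJ).$$
Here the $r_i$ are Cauchy sums and the $P_{j,\alpha}$ are polynomials. Their degrees, and the number $m$, are bounded by absolute constants. After splitting coefficients into real and imaginary parts and repeating some of the $r_i$, we may assume that each $r_i$ has real coefficients and appears with degree at most one.

Now use (\ref{fredholm}) and (\ref{Delta}) with $22$ copies of $Z$, and take the product with the $m$ families given by Lemma \ref{diamond}. We find that $\{\phi^{(j)}/L_0\}_{j\leq6}$ is affine, of absolutely bounded degree, where
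$$L_0=w^{-e}L\,S_+^{44}D^{41m}.$$
If $p\geq41m+44$, then $L_0$ is the transform of an element of $\HH_0\oplus\HH_2$: this follows from (\ref{fredholm}), and from the fact that $1/w$ is the transform of half a squared Gaussian variable. Hence $\{\phi^{(j)}\}_{j\leq6}$ is affine. If $\phi(0)=r(0)\neq0$, we conclude by Lemma \ref{switch}(i)--(ii). Otherwise, write $r=(r+1)-1$ and use (\ref{join}). \fin

\subsection{A division lemma}

We use the following special case of a theorem of Skoda \cite[Th\'eor\`eme 1]{Skoda}. Let $B=(B_0,\dots,B_n)$, $n\geq1$, be a vector of entire functions, and let $\psi$ be subharmonic on $\C$. If $a$ is entire and $\int_\C|a|^2|B|^{-5}e^{-\psi}<\infty$, then $a=\sum_iB_ib_i$, where the $b_i$ are entire and $\int_\C|b_i|^2|B|^{-3}e^{-\psi}<\infty$.

\begin{lemme}\label{division}
For every $\sigma>0$, there are finitely many functions $B_i=\prod_{n\geq0}(1-t/s_n)^{k_{i,n}}$, with bounded integers $k_{i,n}\geq0$, such that $\EE_\sigma\subset\sum_iB_i\,\EE_1$.
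\end{lemme}
\pf Let $\delta=1/100$ and $\lambda=1+\delta$. For $j\geq0$, let $P_j$ be the product of the factors $1-t/s_{l+1}$ over the integers $l\in[\lambda^j,\lambda^{j+1})$. Their number differs from $\delta\lambda^j$ by at most $1$. Fix a large integer $n$. Let $B_0=1$, and let $B_i=\prod_{j\equiv i\ ({\rm mod}\ n)}P_j$ for $1\leq i\leq n$. We claim that
\begin{equation}\label{twosided}
c\,e^{0.64\,\delta\sqrt{|t|}}\leq|B(t)|\leq C\,e^{1.02\,\delta\sqrt{|t|}} .
\end{equation}

Put $x_j=\sqrt{|t|}/\lambda^j$ and $h(x)=x^{-1}\log(1+x^2)\leq\min(1,x,2x^{-1/2})$. Since $s_{l+1}\geq l^2$,
$$\log|P_j(t)|\leq\delta\sqrt{|t|}\,h(x_j)+\log(1+x_j^2).$$
In each residue class modulo $n$, at most one $x_j$ lies in $(\lambda^{-n/2},\lambda^{n/2})$. The sum of the $h(x_j)$ over the class is therefore at most $1.01$ if $n$ is large. As $\sum_j\log(1+x_j^2)=O(\log^2|t|)$ for large $|t|$, the upper bound follows.

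For the lower bound, let $|t|$ be large, choose $j$ with $3\lambda\leq x_j<3\lambda^2$, and consider the $B_i$ which contains $P_j$. All the factors of $P_j$ and of the earlier blocks have modulus at least $8-o(1)>e^2$. They contribute at least $2\delta\sqrt{|t|}/(3\lambda^2)-2\geq0.65\,\delta\sqrt{|t|}-2$ to $\log|B_i|$. The later blocks $j'=j+n,j+2n,\dots$ contribute at least
$$-2\sum_{j'}(\delta\lambda^{j'}+1)x_{j'}^2\geq-0.01\,\delta\sqrt{|t|}-O(1)$$
if $n$ is large. This proves (\ref{twosided}).

Let $a\in\EE_\sigma$ with $\sigma\geq1$. By (\ref{twosided}), Skoda's theorem applies with $\psi=2(\sigma-1.59\,\delta)\sqrt{|t|}$. It gives $a=\sum_iB_ib_i$ with $\int|b_i|^2e^{-2(\sigma-0.06\,\delta)\sqrt{|t|}}<\infty$. By the mean value inequality on unit discs, $b_i\in\EE_{\sigma-0.06\,\delta}$. Finitely many iterations prove the lemma, with products of the $B_i$. \fin

\noindent{\bf Proof of Proposition \ref{thick}.} Choose $\sigma$ such that $D^{p+1}\EE_1\subset\EE_\sigma$, and apply Lemma \ref{division}. Let $k\geq4$ be an integer bounding all the $k_{i,n}$, and put $c_0=k\pi$. For $a\in\EE_1$, write $D^{p+1}a=\sum_iB_ib_i$ with $b_i\in\EE_1$. By (\ref{S}),
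$$e^{-c_0w}a(t)=\Big(\frac{w(1+w)^2}{4e^\pi}\Big)^k\sum_i(1-\zeta^2)^k\cdot\frac{B_i}{S^kD^p}\cdot\frac{b_i}D .$$
By Lemma \ref{cauchy}(ii), each summand has the form treated in Lemma \ref{block}. A polynomial in $w$ can be written as $P_0(t)+P_1(t)/w$, and an entire function $h$ of exponential type $<1$ can be written as $h(w)=a_0(t)+wa_1(t)$ with $a_0,a_1\in\EE_1$. By (\ref{join}), the family $\{1,e^{-c_0w}h(w)\}$ is therefore bilinear, of a degree $K_1$ which \textsl{does not depend on $h$}.

Put $K=nK_1$ and $M=K+6$. The functions $(1-t^2)^Mh_i(w)$ are again entire in $w$, of type $<1$. Hence $\{(1-t^2)^Me^{-c_0w}h_i(w)\}_{i\leq n}$ is bilinear of degree $K$. Multiply its representation (\ref{family}) by $t^2(1-t^2)^{-M}$, and apply Lemma \ref{remove} to the resulting coefficients. \fin

\section{Construction of the counterexample}\label{S5}

\subsection{Measures with many vanishing moments}

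For $|\arg a|<\pi/4$, let
$$\eta_a(\eps)=\eps^{-1/2}e^{-\eps-a^2/\eps}\quad(\eps>0),\qquad\text{so that}\qquad\widehat{\eta_a}(t)=\sqrt\pi\,e^{-2aw}/w .$$
Fix an integer $\ell$ so large that, on the square $\mathcal Q$ with center $\log c_0$ and side $2\pi/\ell$, the function $\sinh^2z$ is injective, $|2\sinh z-c_0|\leq1/2$ and $|2\cosh z-c_0|\leq1/2$. Set
$$\chi(u)=u\,\frac{d^4}{du^4}\big(u^{25}(1-u)^{25}\big),\qquad\kappa(u)=u^{45}(1-u)^{45}.$$
Then $\chi$, $\chi'$ and $\chi/u$ belong to $\PP^0_{20}$. Let $\chi_j$ and $\kappa_j$ denote the moments of $\chi$ and $\kappa$, and let $\Xi(s)=\sum_j\chi_j^3s^j/j!$. This is a nonzero entire function. We can therefore fix a real $z_0\in\mathcal Q$ such that $\Xi(e^{2z})\neq0$ on the segment
$$z=z_0+i\theta,\qquad\theta\in\mathcal I=[-\pi/\ell,\pi/\ell].$$

For $\psi\in L^2(\mathcal I)$, define
$$\eta_+=\int_{\mathcal I}\psi(\theta)\,\eta_{\sinh z}\,d\theta,\qquad \eta_-=\int_{\mathcal I}\psi(\theta)\,\eta_{\cosh z}\,d\theta=e^{-1/\eps}\eta_+ .$$
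By (\ref{fold}), the formula
\begin{equation}\label{nu}
\int f\,d\nu=\int_0^\infty\big(\eta_+(\eps)\,Ef(\ee-\eps\ee^2)-\eta_-(\eps)\,Ef(-\ee-\eps\ee^2)\big)\,d\eps
\end{equation}
defines a measure $\nu$ carried by $(0,\infty)$. Let $\mu$ be the image of $\chi^{\otimes3}\otimes\kappa\otimes\nu$ under the map
$$(\alpha_1,\alpha_2,\alpha_3,\gamma,y)\longmapsto\alpha_1\alpha_2\alpha_3+\gamma y .$$
It is carried by $(0,\infty)$, has moments of all orders, and depends linearly on $\psi$.

\begin{lemme}\label{moments}
\begin{enumerate}
\item[(i)] If $\psi\neq0$, then $\mu\neq0$.
\item[(ii)] Fix a residue class modulo $\ell$. The functions $\psi$ such that $\int y^m\mu(dy)=0$ for every $m\geq0$ in this class form an infinite-dimensional space.
\end{enumerate}
\end{lemme}
\pf (i) Suppose that $\mu=0$. The image of $\chi^{\otimes3}$ has transform $\Xi$, whose zeros are isolated. So the multiplicative convolution of $\kappa$ and $\nu$ vanishes, and $\nu=0$. Put $\Phi(v)=\int_0^\infty\eta_+(\eps)e^{-v/\eps}\eps^{-1}d\eps$. Substituting $x=v/\eps$ in (\ref{fold}) gives
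$$0=\int y^m\nu(dy)=(-1)^m\int_0^1v^m(1-v)^m\,\Phi^{(m)}(v)\,dv .$$
By Rodrigues' formula, $\Phi$ is orthogonal to all the Legendre polynomials of $[0,1]$. Hence $\Phi=0$, and $\eta_+=0$ by uniqueness of the Laplace transform. It follows that $\psi$ annihilates all the polynomials in $\sinh^2z$. Polynomials are uniformly dense in the continuous functions on a Jordan arc, so $\psi=0$.

(ii) Let $M_m(z)$ be the integral of (\ref{fold}), with $f(y)=y^m$, against $\eta_{\sinh z}(\eps)d\eps$. We use Poisson's integral for the modified Bessel function $I_\alpha$, followed by Macdonald's formula \cite[6.653]{GR},
$$\int_0^\infty e^{-\frac s2-\frac{a^2+b^2}{2s}}\,I_\alpha\Big(\frac{ab}s\Big)\frac{ds}s=2I_\alpha(a)K_\alpha(b),\qquad 0<a<b .$$
For real $z$, and then on $\mathcal Q$ by analyticity, we obtain
$$M_m(z)=\sqrt\pi\,m!\int_0^\infty e^{-\eps-\frac{\cosh2z}{2\eps}}I_{m+\frac12}\Big(\frac1{2\eps}\Big)\frac{d\eps}\eps=2\sqrt\pi\,m!\,I_{m+\frac12}(e^{-z})K_{m+\frac12}(e^z).$$
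The power series of $I_{\pm(m+1/2)}$ show that, uniformly on $\mathcal Q$,
$$M_m(z)=\frac{2\sqrt\pi\,m!}{2m+1}\,e^{-(2m+1)z}\Big(1+O\Big(\frac1{m+1}\Big)\Big).$$
The $m$th moment of $\mu$ is $\int_{\mathcal I}\psi(\theta)N_m(z)d\theta$, where $N_m=\sum_j\binom mj\chi_j^3\kappa_{m-j}M_{m-j}$. We have $\kappa_n=45!\,(n+1)^{-46}(1+O(\frac1{n+1}))$ and $0\leq\frac{m+1}{m-j+1}-1\leq\frac{j(j+1)}{m+1}$. Hence, for some $C>0$,
$$N_m(z)=C\,m!\,(m+1)^{-47}e^{-(2m+1)z}\Big(\Xi(e^{2z})+O\Big(\frac1{m+1}\Big)\Big).$$

After normalization, $N_m(z)/\Xi(e^{2z})$ is thus a function $f_m(\theta)=e_m(\theta)+O(\frac1{m+1})$, where $e_m(\theta)=e^{-i(2m+1)\theta}$. When $m$ runs over our residue class, the $e_m$ are orthogonal in $L^2(\mathcal I)$, and their orthogonal complement is infinite-dimensional. We finish with the classical argument for quadratically close systems. Since $\sum\|f_m-e_m\|^2<\infty$, we have $f_m=Te_m$, where $T-I$ is Hilbert-Schmidt. The range of $T^*$ has finite codimension, so it meets $\{e_m\}^\perp$ in an infinite-dimensional space. Therefore $\{f_m\}^\perp$ is infinite-dimensional. For $g$ in this space, take $\psi=\bar g/\Xi(e^{2z})$. \fin

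\subsection{Representation in a single chaos}

\begin{lemme}\label{represent}
Suppose that $\psi$ lies in a suitable subspace of finite codimension of $L^2(\mathcal I)$. Then there exist a variable $F=\sum_ih_i(x)H_i$ as in Proposition \ref{weight}, with $H_i\in\HH_6$, an even polynomial $A$, and a variable $R>0$ with moments of all orders, such that, for every bounded Borel $\varphi$,
$$E[A(x)\varphi(F)]=E\int\varphi(Ry)\,\mu(dy).$$
\end{lemme}
\pf \underline{Step 1: replacing $(\pm\ee,\ee^2)$ by chaotic variables.} The polynomials
$$X_1=\ee_1-\ee_2,\qquad X_2=\ee_1^2-4\ee_1\ee_2+\ee_2^2$$
are harmonic on $\R^4$, so $X_1\in\HH_2$ and $X_2\in\HH_4$. Put $Y=X_1-\eps X_2$ and $T=\ee_1+\ee_2$. Applying (\ref{edge}) to $\ee_2$ or to $\ee_1$ gives
$$Ef(\pm\ee-\eps\ee^2)=E\big[f(Y)+(\pm1-\eps T\mp3\eps X_1)f'(Y)\big].$$
Write $\Theta f(y)=yf'(y)$. The factors $X_1$ and $T$ are eliminated by the identities
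$$X_1f'(Y)=\Theta f(Y)-\eps\partial_\eps[f(Y)],\qquad E[Tg(Y)]=E[2g(Y)+\Theta g(Y)]+\eps\partial_\eps Eg(Y).$$
The second one is an integration by parts with the vector field $\ee_1\partial_{\ee_1}+\ee_2\partial_{\ee_2}$.

Next, regard $g(Y)$ as the value of $g(\beta_1\beta_2X_1-\eps X_2)$ at $\beta_1=\beta_2=1$. Apply (\ref{spline}) in each $\beta_i$, with $N=20$, $e=1$ and densities divisible by $u^{41}$. The operator $\beta_i^{21}\partial_{\beta_i}^{21}$ is a polynomial in $\beta_i\partial_{\beta_i}$, which acts as $\Theta-\eps\partial_\eps$. Insert all this in (\ref{nu}) and integrate by parts in $\eps$. There are no boundary terms, since $\eta_\pm$ are flat at $0$ and decay exponentially. We find that $\int f\,d\nu$ is a finite sum of terms
$$\iiint E\big[(\Theta^if^{(j)})(\beta_1\beta_2X_1-\eps X_2)\big]\,g_1(\beta_1)\,g_2(\beta_2)\,(\mathcal D\eta_\pm)(\eps)\,d\beta_1d\beta_2d\eps .$$
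Here $i\leq43$, $j\leq1$ and $g_1,g_2\in\PP_{20}$, and $\mathcal D$ runs over a finite list of differential operators with polynomial coefficients. This list does not depend on $\psi$.

\smallskip
\underline{Step 2: removing the derivatives.} For $\varphi\in C_c^\infty(\R)$, we have $\int\varphi\,d\mu=\int f\,d\nu$, where
$$f(y)=\int\varphi(\alpha_1\alpha_2\alpha_3+\gamma y)\,\chi(\alpha_1)\chi(\alpha_2)\chi(\alpha_3)\kappa(\gamma)\,d\alpha\,d\gamma .$$
Passing from $f$ to $f'$ replaces the four densities by $-\chi'$, $\chi/u$, $\chi/u$ and $u\kappa$. Each application of $\Theta$ replaces the density $g$ of $\gamma$ by $-(ug)'$. Consequently, $\mu$ is a finite sum of mixtures of the laws of
\begin{equation}\label{y}
\alpha_1\alpha_2\alpha_3+\gamma(\beta_1\beta_2X_1-\eps X_2)
\end{equation}
with respect to product densities. The factors belong to $\PP^0_{20}$ for the $\alpha_l$, to $\PP_{20}$ for the $\beta_l$, to $\PP_2$ for $\gamma$, and to the list $\{\mathcal D\eta_\pm\}$ for $\eps$.

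\smallskip
\underline{Step 3: the variable $\eps$.} We have $\widehat{\eta_\pm}=e^{-c_0w}h_\pm(w)/w$, where $h_\pm$ are entire of exponential type $\leq1/2$ and depend linearly on $\psi$. We require $h_\pm$ to vanish to a sufficiently high fixed order at $w=0$, $1$ and $-1$. This defines the subspace of the statement. Since $t=1-w^2$ and $\partial_t=-(2w)^{-1}\partial_w$, the transform of each $\mathcal D\eta_\pm$ then has the form $t^2e^{-c_0w}h(w)$, with $h$ entire of type $\leq1/2$. By Proposition \ref{thick}, these transforms form a bilinear family of degree $0$. We may therefore replace $\eps$ in (\ref{y}) by $\sum_{j,l}c_j'c_l''H_{jl}$, where $H_{jl}\in\HH_2$.

\smallskip
\underline{Step 4: conclusion.} Apply Lemma \ref{pair} three times, with independent Gaussian variables. For $l=1,2,3$, this replaces $(\alpha_l,\beta_l)$ by a pair of elements of $\HH_2$ depending linearly on a coefficient vector $c^l$. Here $\beta_3$ is a dummy variable whose density has mass one. The expression (\ref{y}) becomes a trilinear function of the three vectors
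$$(c^1,c'),\qquad(c^2,c''),\qquad(c^3,\gamma).$$
Its three terms have chaos orders $2+2+2$, $2+2+2$ and $2+4$, so all its coefficients lie in $\HH_6$. The mixing measure is a finite sum of tensor products taken from three regular families. Apply Proposition \ref{harm} to each family, with independent Gaussian vectors. A product of harmonic polynomials in disjoint sets of variables is harmonic, and the three factors $R$ multiply. \fin

\noindent{\bf Proof of Theorem \ref{main}.} For each residue class $j$ modulo $\ell$, choose a nonzero $\psi$ which lies both in the space of Lemma \ref{moments}(ii) and in that of Lemma \ref{represent}. Let $\mu_j,F_j,A_j,R_j$ be the corresponding objects, built from independent Gaussian families. Put $F=\prod_jF_j$ and $A=\prod_jA_j$. Then $F$ has the form required in Proposition \ref{weight}, with $n=6\ell$, and
$$E\big[A\,|F|^s\big]=\prod_jE(R_j^s)\int y^s\mu_j(dy),\qquad s\geq0 .$$
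If $s$ is an integer, one of the factors vanishes. On the other hand, each $\mu_j$ is nonzero, so the product of their Mellin transforms does not vanish identically on $(0,\infty)$. Proposition \ref{weight} gives the result. \fin

\section{Proofs of the transfer results}\label{S6}

\subsection{Proof of Proposition \ref{harm}}

It is enough to consider $f\in C_c^\infty(\R^n)$. Apply (\ref{spline}), with $N=1$ and $e=0$, in each coordinate of $u\mapsto f(c+u)$, and move the derivatives onto $\eta_i$. By regularity,
$$\int f\,d\eta_i=E\big[p_i(U,u)\,f(b(U)+u)\big].$$
Here $u$ is uniform on $[0,1]^n$ and independent of $U$, and the polynomial $p_i$ vanishes whenever some $u_j\in\{0,1\}$.

Write $u_j=\ee_j/T_j$, with $T_j=\ee_j+\ee_j'$, and let $x_l$ be the Gaussian vectors defining $U$. For a large integer $k$, put
$$\rho=\prod_l|x_l|^{2k}\prod_jT_j,\qquad\rho_j=\rho/T_j .$$
Then $\rho$ is independent of $(U,u)$, and each $\rho\,b_j(U)$ is a homogeneous polynomial in the Gaussian variables. Introduce one more exponential variable $\ee_0$. For a homogeneous polynomial $g$ in the previous Gaussian variables, let
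$$g^\sharp=\sum_{m\geq0}\frac{(-\ee_0/2)^m}{m!^2}\,(\nabla^2)^mg .$$
Since $\nabla^2\ee_0^m=2m^2\ee_0^{m-1}$, the polynomial $g^\sharp$ is harmonic. It is homogeneous of the same degree as $g$, and it equals $g$ when $\ee_0=0$. Define
$$h_j=\big(\rho\,(b_j(U)+\tfrac12)\big)^\sharp+\tfrac12(\ee_j-\ee_j')\,\rho_j^\sharp .$$
The last term is a product of harmonic polynomials in disjoint variables. So $h_j$ is harmonic, and $h=\rho\,(b(U)+u)$ when $\ee_0=0$.

We now regard all these functions as polynomials in $U$, $u$, the $|x_l|^2$, the $T_j$ and $\ee_0$. The operation $\sharp$ preserves rotation invariance in each group of variables. Thus the dependence on $u$ comes only from $\frac12(\ee_j-\ee_j')=T_j(u_j-\frac12)$, and
$$\partial_{u_j}[f(h)]=T_j\,\rho_j^\sharp\,(\partial_jf)(h).$$
Let $\Omega=\rho^N\prod_jT_j\rho_j^\sharp$, which equals $\rho^{N+n}$ when $\ee_0=0$. By (\ref{edge}),
$$E\big[p_i\,\rho^{N+n}f(\rho\,(b+u))\big]=E\big[p_i\,(\Omega-\partial_{\ee_0}\Omega)f(h)\big]-\sum_jE\big[p_i\,\Omega\,(\partial_{\ee_0}h_j)\,(\partial_jf)(h)\big].$$
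Since $\Omega$ is divisible by $T_j\rho_j^\sharp$, we can integrate by parts in $u_j$ in the $j$th term, and there is no boundary contribution. The right-hand side becomes $E[A_if(h)]$, where $A_i$ is $\rho^N$ times a polynomial in the variables listed above which does not depend on $N$. For $N$ large, $A_i$ is an even polynomial in the Gaussian variables. Finally, divide by $E\rho^{N+n}$, and let $R$ have the law of $\rho$ biased by $\rho^{N+n}$. \fin

\subsection{Proof of Proposition \ref{weight}}

\underline{Step 1: passing to the sphere.} Taking a real or an imaginary part, we may assume that $A$ is real. Write $A=\sum_{j\leq r}A_{2j}$ as a sum of homogeneous components, with $r\geq2$. Add two coordinates to $x$, defining a variable $\ee$, and replace $A$ by $\sum_jA_{2j}\,\ee^{r-j}/(r-j)!$. This preserves the hypotheses and makes $A$ homogeneous. We now have $x\in\R^m$ with $m\geq3$. Put $\omega=x/|x|$ and $F_\omega=\sum_ih_i(\omega)H_i$. In polar coordinates, the hypotheses show that the signed measure $E[A(\omega);F_\omega^2\in\cdot\,]$ is nonzero and has vanishing moments. Hence
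\begin{equation}\label{flat}
\Psi(t)=E\big[A(\omega)e^{tF_\omega^2}\big],\qquad t\leq0,
\end{equation}
is not identically zero, and is $O(|t|^k)$ at $0$ for every $k$.

\smallskip
\underline{Step 2: a law which is affine in a parameter.} Let $v,v'$ be unit vectors of $\C^N$, and $\varrho=v^*v'$. Let $\xi$ be uniform on the unit sphere of $\C^2$, and put
$$y=\xi_1v+\xi_2v',\qquad K=yy^*-vv^* .$$
The matrix $K$ depends on $\xi$ only through $\xi\xi^*$. A direct computation gives
$$\det(I-tK)=\xi^*M\xi,\qquad M=\begin{pmatrix}1&-t\varrho\\-t\bar\varrho&1-t^2+t^2|\varrho|^2\end{pmatrix},\qquad\det M=1-t^2 .$$
For $-1<t<1$, the variable $\xi^*M\xi$ is uniformly distributed between the two eigenvalues of $M$. Therefore
$$E\det(I-tK)^{-3}=\frac{{\rm tr}\,M}{2(\det M)^2}=\frac{2-t^2+t^2|\varrho|^2}{2(1-t^2)^2}.$$
For a constant $C\geq2$, let $W(v,v')=\sum_{j=1}^3\langle(CI+K)Z_j,Z_j\rangle$, where the $Z_j$ are independent complex Gaussian vectors. Applying the last formula at $t/(1-Ct)$, we get
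\begin{equation}\label{affine}
Ee^{tW(v,v')}=a(t)+b(t)\,|v^*v'|^2,\qquad t\leq0 .
\end{equation}
The functions $a$ and $b$ are bounded and depend only on $C$ and $N$, and $b(t)>0$ for $t<0$.

\smallskip
\underline{Step 3: encoding $A$.} Let $\omega_1,\dots,\omega_r$ be independent copies of $\omega$. Write $\Pi=\omega\omega^T$ and $\Pi^0=\Pi-I/m$, and similarly $\Pi_l$ and $\Pi_l^0$. We have ${\rm tr}\,(\Pi^0)^2=1-1/m$ and $(\Pi^0)^2=(1-2/m)\Pi^0+{\rm const}\cdot I$. Thus the constants and the entries of $\Pi^0$ are quadratic forms in $\Pi^0$. It follows that $A(\omega)=\mathcal A(\Pi^0,\dots,\Pi^0)$ for some real $r$-linear form $\mathcal A$. Put $B=\mathcal A(\Pi_1^0,\dots,\Pi_r^0)$.

By rotation invariance, $E\,\Pi_l^0=0$ and $E[\langle\omega,\omega_l\rangle^4\,\Pi_l^0\,|\,\omega]=c\,\Pi^0$. Here $c>0$, because $\langle\omega,\omega_l\rangle^4$ and $\langle\omega,\omega_l\rangle^2$ are positively correlated. Hence, for all numbers $a$ and $b$,
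\begin{equation}\label{encode}
E\Big[B\prod_{l=1}^r\big(a+b\langle\omega,\omega_l\rangle^4\big)\ \Big|\ \omega\Big]=(bc)^rA(\omega).
\end{equation}

Both $B$ and the constant $1$ are linear functions of the unit vector $\mathbf v=\Pi_1\otimes\cdots\otimes\Pi_r$. So $B=\langle\mathsf B\mathbf v,\mathbf v\rangle$ for a real symmetric matrix $\mathsf B$, and after rescaling $A$ we may assume $\|\mathsf B\|\leq1$. For $\varphi\in[0,\pi]$, let $J=(I+e^{i\varphi}\mathsf B)/2$, and consider the unit vectors
$$v=\mathbf v\oplus0,\qquad v'=J\mathbf v\oplus(I-J^*J)^{1/2}\mathbf v .$$
They satisfy $|v^*v'|^2=(1+B^2+2B\cos\varphi)/4$. Regard $\Pi$ and $\Pi_l$ as unit vectors of $\C^{m^2}$, with scalar product $\langle\omega,\omega_l\rangle^2$. Let $H\in\HH_{n-1}$ be a product of new Gaussian variables, and put
$$W_\varphi=W(v,v')+\sum_{l=1}^rW(\Pi,\Pi_l),\qquad V_\varphi=F_\omega^2+H^2W_\varphi ,$$
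with independent $\xi$ and $Z_j$ in the different summands. By (\ref{affine}) and (\ref{encode}),
$$Ee^{tV_\varphi}=\Psi_0(t)+\cos\varphi\cdot\Psi_1(t)\,\Psi(t),\qquad t\leq0 .$$
Here $\Psi_0$ and $\Psi_1$ do not depend on $\varphi$, and $\Psi_1$ is bounded and is positive for $t<0$. In view of (\ref{flat}), the law of $V_\varphi$ is a nonconstant affine function of $\cos\varphi$, and its moments do not depend on $\varphi$.

\smallskip
\underline{Step 4: returning to a single chaos.} On a sphere of dimension at least $2$, every even polynomial of degree $\leq2k$ is a quadratic form in the spherical harmonics of degree $k$. Indeed, the space of these quadratic forms is rotation invariant and contains the square of the zonal harmonic. By Dougall's linearization formula \cite[Section 6.8]{AAR}, this square has a nonzero component in each of the degrees $0,2,\dots,2k$.

Let $Z$ collect the real Gaussian coordinates of all the $Z_j$. Then $W_\varphi$ is a quadratic form in $Z$. Its coefficients are polynomials in $\omega$, the $\omega_l$ and the vectors $\xi$. They are even in each of these variables, and their degree in $\omega$ is at most $4\leq2d$. Realize the $\omega_l$ and the $\xi$ as the directions of new Gaussian vectors $x'_j$. For $k$ large, let $\mathbf h'$ be the tensor product over $j$ of orthonormal bases of the harmonic polynomials of degree $k$ in $x_j'$. Let $\mathbf h$ be the tensor product of $\mathbf h'$ with such a basis of degree $d$ in $x$. After normalization, the addition theorem gives $|\mathbf h'|=\prod_j|x_j'|^k$ and $|\mathbf h|=|x|^d|\mathbf h'|$.

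By the previous paragraph, $|\mathbf h|^2W_\varphi$ is a quadratic form in $\mathbf h\otimes Z$ with constant coefficients. The constant $C$ contributes a term proportional to $C|\mathbf h\otimes Z|^2$. So, for $C$ large, this form is positive for every $\varphi$, and
$$|\mathbf h|^2W_\varphi=|Q_\varphi(\mathbf h\otimes Z)|^2$$
for some real matrix $Q_\varphi$. With two more Gaussian vectors $N'$ and $N''$, define
$$G^\varphi=F\,\langle\mathbf h',N'\rangle+H\,\langle Q_\varphi(\mathbf h\otimes Z),N''\rangle .$$
Both terms belong to $\HH_{q_0}$, where $q_0=n+d+\deg\mathbf h'+1$. Given everything except $N'$ and $N''$, the variable $G^\varphi$ is centered Gaussian with variance $|\mathbf h|^2V_\varphi$, and $|\mathbf h|$ is independent of $V_\varphi$.

It follows that the law of $G^\varphi$ is affine in $\cos\varphi$, and that its moments do not depend on $\varphi$. Taking Mellin transforms shows that $G_0:=G^0$ and $G_1:=G^\pi$ have different laws. For $q>q_0$, multiply $G^\varphi$ by $q-q_0$ new Gaussian variables, and use Mellin transforms once more. \fin

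\end{document}
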